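\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bu}{\mathbf U}
\newcommand{\ua}{{}_{\A}\mathbf U}
\newcommand{\boa}{\mathbf a}
\newcommand{\bob}{\mathbf b}
\newcommand{\boc}{\mathbf c}
\newcommand{\bod}{\mathbf d}
\newcommand{\boe}{\mathbf e}
\newcommand{\boi}{\mathbf i}
\newcommand{\boj}{\mathbf j}
\newcommand{\bom}{\mathbf m}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_i}
\newcommand{\pair}[2]{\langle #1,\alpha_{#2}^\vee\rangle}

\begin{document}

\title{Monomial Bases from Rank One Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, the same for all types, of the theorem of Chari and Xi
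that $\bu^+$ has a monomial basis which is unitriangular with respect to a PBW
basis. The reduced expressions defining the two bases can be chosen arbitrarily
and independently, and the exponents of the monomials are given by a unimodular
linear map.
\end{abstract}

\maketitle

\section{\bf Introduction}

In [L1], Lusztig obtained the canonical basis of the positive part $\bu^+$ of a
quantized enveloping algebra from the Poincar\'e--Birkhoff--Witt bases. There is
one PBW basis for each reduced expression $\boi$ of the longest element $w_0$ of
the Weyl group. Chari and Xi [CX] chose, for each simple Lie algebra, two
particular reduced expressions $\boi$ and $\boj$. They showed that suitable
products of divided powers of the generators, taken in the order given by
$\boj$, are unitriangular with respect to the PBW basis of $\boi$. Such
monomials are bar--invariant, so the existence of the canonical basis follows
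quickly. Their proof is a type by type calculation with commutation formulas
for root vectors. They conjectured that every reduced expression gives a
monomial basis.

In the simply--laced case, monomial bases have also been constructed from
representations of quivers by Lusztig [L1], Reineke [R] and Deng and Du [DD];
see [DDPW] for the other types. Shoji and Zhou [SZ] use foldings and the
Levendorskii--Soibelman formula to treat the non--simply--laced types, for a
suitable $\boi$ and with longer monomials. Tingley [T] gives an elementary
proof, in the simply--laced case, of the related triangularity of the bar map.

In this paper we prove the theorem of [CX] for every pair $\boi,\boj$, which
also confirms the conjecture. Let $v^+$ and $v^-$ be highest and lowest weight
vectors of a large simple module. The proof has two steps. First, the PBW basis
applied to $v^-$ is unitriangular with respect to the monomials in the $F_i$
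applied to $v^+$. Second, we write $v^+$ as a monomial in the $E_i$ applied to
$v^-$, and move each $F_i$ to the right. Every move replaces a monomial by a
single monomial modulo higher terms, and at the end no $F_i$ is left, since
$F_iv^-=0$. Both steps are calculations in $U_q(\mathfrak{sl}_2)$. Apart from
them we use only standard properties of simple modules and of the braid group
action. We need no commutation formulas for root vectors, and no quivers,
crystals or bilinear forms. The integral PBW theorem, which is quoted in [CX],
comes out of the proof.

Several ingredients have antecedents. The change of variables \eqref{g} is
Morier-Genoud's formula for the Sch\"utzenberger involution in string and
Lusztig parameters [M], [CMM, Corollary 5.6]. Filtering a module by an order on
exponents is the idea behind Vinberg's essential monomials, see [FFL]. Lemma
\ref{exchange} is modelled on the interchange of opposite one--parameter
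subgroups in [FZ], and its two cases on the two linear branches of a tropical
cluster mutation. Identity \eqref{ET} is a variant of the well--known formula
for $T_i$ that underlies the Rickard complex of [CR]. No result of these papers
is used below.

\section{Preliminaries}

Let $\mathfrak g$ be a finite--dimensional complex simple Lie algebra, with
simple roots $\alpha_i$ and coroots $\alpha_i^\vee$ $(i\in I)$, and let $r$ be
the length of $w_0$. Let $\bu$ be its quantized enveloping algebra over $\Q(q)$,
with generators $E_i,F_i,K_i^{\pm1}$. Put $q_i=q^{d_i}$, where the $d_i$ are the
minimal positive integers symmetrizing the Cartan matrix, and put
$\A=\Z[q,q^{-1}]$ and $\N=\{0,1,2,\dots\}$.

The $E_i$ generate a subalgebra $\bu^+=\bigoplus_\nu\bu^+_\nu$, where $E_i$ has
degree $\alpha_i$. The divided powers $E_i^{(a)}$ generate an $\A$--subalgebra
$\ua^+$. The bar map is the $\Q$--algebra involution of $\bu^+$ which fixes the
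$E_i$ and sends $q$ to $q^{-1}$. We allow all integers as exponents, with the
convention
\[E_i^{(a)}=F_i^{(a)}=0\qquad\text{for } a<0.\]

For $a\in\Z$ and $t\in\N$, set
\[\qb at=\prod_{s=1}^t\frac{q_i^{a-s+1}-q_i^{-a+s-1}}{q_i^s-q_i^{-s}}\in\A.\]
If $a\ge0$, this is zero for $t>a$, and is unchanged by $t\mapsto a-t$ for
$t\le a$. For all $a,b\in\Z$ one has [L2, 1.3.1]
\begin{equation}\label{binom}
(-1)^t\qb{a+t}{t}=\qb{-a-1}{t},\qquad
\sum_{p=0}^tq_i^{p(a+b)}\qb ap\qb b{t-p}=q_i^{ta}\qb{a+b}t .
\end{equation}

Fix any two reduced expressions $\boi=s_{i_1}\cdots s_{i_r}$ and
$\boj=s_{j_1}\cdots s_{j_r}$ of $w_0$, and put
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. As in [CX], let $T_i$ be
Lusztig's automorphism $T'_{i,-1}$ of $\bu$ [L2, 37.1.3], for which
$T_i(E_i)=-K_i^{-1}F_i$. For $\boa,\bob,\boc\in\Z^r$ define
\begin{gather*}
E_\boc=E_{i_1}^{(c_1)}\,T_{i_1}(E_{i_2}^{(c_2)})\cdots
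T_{i_1}\cdots T_{i_{r-1}}(E_{i_r}^{(c_r)}),\\
M_\boa=E_{j_1}^{(a_1)}\cdots E_{j_r}^{(a_r)},\qquad
N_\bob=F_{i_1}^{(b_1)}\cdots F_{i_r}^{(b_r)}.
\end{gather*}
Let $S_\nu=\{\boc\in\Z^r:\sum_kc_k\beta_k=\nu\}$. The set $S_\nu\cap\N^r$ is
finite. We need the PBW theorem only over the field $\Q(q)$.

\begin{prop}[{[L2, 40.2.2]}]\label{PBW}
The $E_\boc$ with $\boc\in S_\nu\cap\N^r$ form a $\Q(q)$--basis of $\bu^+_\nu$.
\qed
\end{prop}

Let $\lambda$ be a dominant integral weight. Let $V=\bigoplus_\mu V_\mu$ be the
finite--dimensional simple $\bu$--module with a highest weight vector $v^+$ of
weight $\lambda$. The following facts are standard. For (i) see [L2, 3.4.2], and
for (ii) see [L2, 5.2.2, 37.1.2, 39.4.3]. Part (iii) holds because the
annihilator of $v^-$ in $\bu^+$ is $\sum_i\bu^+E_i^{1-\pair{w_0\lambda}i}$.

\begin{prop}\label{module}\leavevmode
\begin{enumerate}
\item[(i)] $E_j$ commutes with $F_i$ for $i\ne j$. If $z\in V_\mu$,
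$a,b\in\Z$ and $h=b-a-\pair\mu i$, then
\begin{align*}
F_i^{(b)}E_i^{(a)}z&=\sum_{t\ge0}\qb ht E_i^{(a-t)}F_i^{(b-t)}z,\\
E_i^{(a)}F_i^{(b)}z&=\sum_{t\ge0}\qb{-h}t F_i^{(b-t)}E_i^{(a-t)}z.
\end{align*}
\item[(ii)] There are linear automorphisms $T_i$ of $V$, satisfying the braid
relations, such that $T_iV_\mu=V_{s_i\mu}$ and $T_i(uz)=T_i(u)T_i(z)$ for
$u\in\bu$, $z\in V$. If $\eta\in V_\mu$, $E_i\eta=0$ and $\pair\mu i=s+t$ with
$s,t\in\N$, then
\[T_i(F_i^{(t)}\eta)=(-1)^tq_i^{-t(s+1)}F_i^{(s)}\eta.\]
\item[(iii)] Let $v^-=T_{i_1}\cdots T_{i_r}v^+$, a lowest weight vector of $V$.
Given $\nu$, the map $u\mapsto uv^-$ is injective on $\bu^+_\nu$ if all the
$\pair\lambda i$ are large enough. \qed
\end{enumerate}
\end{prop}

We recall how one returns from $v^-$ to $v^+$. Put
\[v_k=T_{j_k}\cdots T_{j_1}v^+,\qquad
m_k=\pair{s_{j_{k-1}}\cdots s_{j_1}\lambda}{j_k},\qquad \bom=(m_1,\dots,m_r).\]
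Then $v_0=v^+$, and $v_r=v^-$ by the braid relations. We have
$E_{j_k}v_{k-1}=0$, because its weight is conjugate under the Weyl group to the
sum of $\lambda$ and the positive root $s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$.
Hence $v_k=F_{j_k}^{(m_k)}v_{k-1}$, and $E_{j_k}^{(a)}v_k$ equals $v_{k-1}$ for
$a=m_k$ and $0$ for $a>m_k$. It follows that
\begin{equation}\label{top}
M_\bom v^-=v^+,\qquad M_\boa v^-=0\ \text{ if }\
(a_r,\dots,a_1)>(m_r,\dots,m_1).
\end{equation}
Here and below $\Z^r$ is ordered lexicographically: $\bod>\boc$ if the first
nonzero entry of $\bod-\boc$ is positive.

\section{Monomial basis}

For the particular $\boi,\boj$ chosen in [CX], parts (i) and (ii) of the
following theorem are [CX, Theorem 1].

\begin{thm}\label{main}
There is a map $f:\N^r\to\N^r$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\boc\in\N^r$,
\[M_{f(\boc)}=E_\boc+\sum_{\bod\in\N^r,\ \bod>\boc}\xi_\bod E_\bod,
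\qquad\xi_\bod\in\A.\]
\item[(ii)] The $M_{f(\boc)}$, $\boc\in\N^r$, form an $\A$--basis of $\ua^+$,
and so do the $E_\boc$.
\item[(iii)] The map $f$ is the restriction of an element of $GL_r(\Z)$.
\end{enumerate}
\end{thm}

Since $M_{f(\boc)}$ is homogeneous, only those $\bod$ lying in the same set
$S_\nu$ as $\boc$ occur in (i). Before proving the theorem we record its
application to canonical bases. The existence argument is that of [CX].

\begin{thm}[Lusztig, Kashiwara]
For every $\boc\in\N^r$ there is exactly one bar--invariant element
\[G_\boc\in E_\boc+\sum_{\bod>\boc}q^{-1}\Z[q^{-1}]E_\bod.\]
These elements form an $\A$--basis of $\ua^+$.
\end{thm}

\begin{proof}
Let $\boc\in S_\nu$. Start with $M_{f(\boc)}$ and run through the $\bod>\boc$ in
$S_\nu\cap\N^r$ in increasing order. At each $\bod$ subtract $\xi M_{f(\bod)}$,
where $\xi\in\A$ is bar--invariant and congruent to the current coefficient of
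$E_\bod$ modulo $q^{-1}\Z[q^{-1}]$. This produces $G_\boc$, and these elements
form a basis by unitriangularity.

The difference of two solutions has bar--invariant coefficients in the basis
$\{M_{f(\bod)}\}$. If it were nonzero, its nonzero coefficient with least $\bod$
would also be its coefficient of $E_\bod$, and so would lie in
$q^{-1}\Z[q^{-1}]$. This is impossible.
\end{proof}

The proof of Theorem \ref{main} compares several spanning sets of $V$, which in
general are not bases. By a \emph{family} we mean a collection
$x=(x_s)_{s\in S}$ of vectors of $V$, all but finitely many zero, indexed by a
totally ordered set. Put $x_{>s}=\sum_{t>s}\A x_t$. An order--preserving
bijection $\sigma$ between the index sets of two families \emph{matches} $x$
with $y$ if
\[x_s\in y_{\sigma(s)}+y_{>\sigma(s)}\qquad\text{for all } s.\]
In that case $x_{>s}=y_{>\sigma(s)}$ for all $s$. Indeed, one inclusion is
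clear. For the other, downward induction over the finitely many $t$ with
$y_{\sigma(t)}\ne0$ gives $y_{\sigma(t)}\in x_t+x_{>t}$. Consequently
\emph{inverses and composites of matchings are matchings}.

A \emph{group order} on $\Z^l$ is a total order invariant under translations.

\begin{lem}\label{exchange}
Let $v\in V$ be a weight vector, and let $X_1,\dots,X_l$ be a sequence of
generators of the form $E_p$ or $F_p$, with $X_k=F_i$ and $X_{k+1}=E_j$. For
$\boe\in\Z^l$ put
\begin{align*}
x_\boe&=X_1^{(e_1)}\cdots F_i^{(e_k)}E_j^{(e_{k+1})}\cdots X_l^{(e_l)}v,\\
y_\boe&=X_1^{(e_1)}\cdots E_j^{(e_{k+1})}F_i^{(e_k)}\cdots X_l^{(e_l)}v.
\end{align*}
Given a group order on the indices of $x$, there are a group order on the
indices of $y$ and an affine bijection $\sigma$ of $\Z^l$ which matches $x$ with
$y$.
\end{lem}

\begin{proof}
The generators act nilpotently on $V$, so almost all $x_\boe$ and $y_\boe$
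vanish. If $i\ne j$ then $x=y$, so assume $i=j$. Let $\delta\in\Z^l$ have
entries $1$ in places $k,k+1$ and $0$ elsewhere. The vector
$X_{k+2}^{(e_{k+2})}\cdots X_l^{(e_l)}v$ lies in $V_{\mu(\boe)}$, where
$\mu(\boe)$ is an affine function of $e_{k+2},\dots,e_l$. The affine function
\[h(\boe)=e_k-e_{k+1}-\pair{\mu(\boe)}i\]
is constant on each coset of $\Z\delta$. By Proposition \ref{module}(i),
\begin{equation}\label{xy}
x_\boe=\sum_{t\ge0}\qb{h(\boe)}t\,y_{\boe-t\delta},\qquad
y_\boe=\sum_{t\ge0}\qb{-h(\boe)}t\,x_{\boe-t\delta}.
\end{equation}

If $\delta<0$, we keep the order. The first formula shows that the identity map
is a matching.

If $\delta>0$, put $\sigma(\boe)=\boe-h(\boe)\delta$. This is an affine
bijection, with inverse $\boe\mapsto\boe+h(\boe)\delta$, so it carries the given
order to a group order. We use this order for $y$. Fix a coset of $\Z\delta$; it
is stable under $\sigma$, and $h$ is constant on it. Reading the sums in
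\eqref{xy} from the other end, we find for $\boe$ in this coset that
\[x_\boe=\sum_{t=0}^{h}\qb ht\,y_{\sigma(\boe+t\delta)}\quad\text{if } h\ge0,
\qquad
y_{\sigma(\boe)}=\sum_{t=0}^{-h}\qb{-h}t\,x_{\boe+t\delta}\quad\text{if } h<0.\]
In the first case $\sigma$ matches the restrictions of $x$ and $y$ to the coset.
In the second case $\sigma^{-1}$ is a matching of these restrictions, and hence
so is $\sigma$. As this holds on every coset, $\sigma$ matches $x$ with $y$.
\end{proof}

Next, define a bijection $g:\Z^r\to\Z^r$, $\boc\mapsto\bob$, by the downward
recursion
\begin{equation}\label{g}
b_k=\Big\langle\lambda-\sum_{p>k}b_p\alpha_{i_p},\,\alpha_{i_k}^\vee\Big\rangle
-c_k,
\end{equation}
and let $L=\sum_\bob\A N_\bob v^+$.

\begin{lem}\label{flip}\leavevmode
\begin{enumerate}
\item[(i)] Let $\mu=w_0\lambda+\nu$. Then $g$ restricts to an order--preserving
bijection from $S_\nu$ onto
$S'_\mu=\{\bob\in\Z^r:\lambda-\sum_kb_k\alpha_{i_k}=\mu\}$, which matches
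$(E_\boc v^-)_{\boc\in S_\nu}$ with $(N_\bob v^+)_{\bob\in S'_\mu}$.
\item[(ii)] We have $\ua^+v^-\subset L$.
\end{enumerate}
\end{lem}

We first show how the theorem follows from the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\nu$, choose $\lambda$ so that $u\mapsto uv^-$ is injective on
$\bu^+_\nu$, and put $\mu=w_0\lambda+\nu$.

(i) For $(\bob,\boa)\in\Z^{2r}$ put
\[x_{(\bob,\boa)}=N_\bob M_\boa v^-,\qquad y_{(\bob,\boa)}=M_\boa N_\bob v^-.\]
Order the indices of $x$ lexicographically by $(a_r,\dots,a_1,b_1,\dots,b_r)$.
By \eqref{top},
\begin{equation}\label{layer}
x_{(\bob,\bom)}=N_\bob v^+,\qquad
x_{>(\bob,\bom)}=\sum_{\boe>\bob}\A N_\boe v^+ .
\end{equation}
Apply Lemma \ref{exchange} $r^2$ times, moving each factor of $N_\bob$ in turn,
starting with the last, past all the factors of $M_\boa$. We obtain a group
order on the indices of $y$ and an affine bijection $\sigma$ of $\Z^{2r}$
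matching $x$ with $y$.

Let $\boc\in S_\nu\cap\N^r$, and put $(\bob',\boa')=\sigma(g(\boc),\bom)$. Since
$\sigma^{-1}$ is a matching, \eqref{layer} gives
\[M_{\boa'}N_{\bob'}v^-\in N_{g(\boc)}v^++\sum_{\boe>g(\boc)}\A N_\boe v^+ .\]
By Lemma \ref{flip}(i), the component of this vector in $V_\mu$ has the form
\begin{equation}\label{result}
\Big(E_\boc+\sum_{\bod\in S_\nu\cap\N^r,\ \bod>\boc}\xi_\bod E_\bod\Big)v^-,
\qquad\xi_\bod\in\A.
\end{equation}
It is nonzero by Proposition \ref{PBW} and the choice of $\lambda$. Thus the
weight vector $M_{\boa'}N_{\bob'}v^-$ is nonzero, has weight $\mu$, and equals
\eqref{result}. Every $F_i$ kills $v^-$, so $\bob'=0$. Hence $\boa'\in\N^r$ and
$M_{\boa'}\in\bu^+_\nu$. By the choice of $\lambda$ we may cancel $v^-$, and (i)
holds with $f(\boc)=\boa'$.

(ii) By (i) and Proposition \ref{PBW}, the $M_{f(\boc)}$ and the $E_\boc$, for
$\boc$ in the finite set $S_\nu\cap\N^r$, are two bases of the same $\A$--module
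$P$. Since $P$ is spanned by monomials, $P\subset\ua^+\cap\bu^+_\nu$.
Conversely, let $u\in\ua^+\cap\bu^+_\nu$. Then $uv^-\in L\cap V_\mu$ by Lemma
\ref{flip}(ii), and $L\cap V_\mu=Pv^-$ by Lemma \ref{flip}(i). Therefore
$u\in P$.

(iii) In each application of Lemma \ref{exchange} above, $h$ is a $\Z$--linear
function of the pair $(\boe,\lambda)$. The current order decides which case of
the lemma occurs. Changing $\lambda$ changes the resulting bijection only by a
translation, and so does not affect the next order. By induction, the cases
which occur do not depend on $\lambda$. As $g(\boc)$ and $\bom$ are linear in
$(\boc,\lambda)$, we get
\[\sigma(g(\boc),\bom)=A\boc+B\lambda\]
for fixed linear maps $A$ and $B$. For $\boc=0$ the proof of (i) applies to
every dominant $\lambda$ and gives $(\bob',\boa')=(0,0)$. Hence $B=0$, and
$A\boc=(0,f(\boc))$ for all $\boc\in\N^r$. Finally, $A$ is the composite of an
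automorphism of $\Z^r$, the inclusion $\bob\mapsto(\bob,0)$ and an automorphism
of $\Z^{2r}$. Its image is thus a direct summand of $\Z^{2r}$ of rank $r$. It is
contained in $0\times\Z^r$, so it equals $0\times\Z^r$.
\end{proof}

Only Lemma \ref{flip} is left.

\begin{proof}[Proof of Lemma \ref{flip}]
We claim that for $z\in V_\gamma$, $n=\pair\gamma i$ and all $c\in\Z$,
\begin{equation}\label{ET}
E_i^{(c)}T_iz=\sum_{p\ge0}(-1)^pq_i^{-p(c+1)}F_i^{(n-c+p)}E_i^{(p)}z.
\end{equation}
By complete reducibility in rank one, we may assume that $z=F_i^{(t)}\eta$,
where $\eta\in V_{\gamma+t\alpha_i}$, $E_i\eta=0$, and both $t$ and $s=n+t$ lie
in $\N$. By Proposition \ref{module}, the left side of \eqref{ET} is
\[(-1)^tq_i^{-t(s+1)}\qb{c+t}t\,F_i^{(s-c)}\eta.\]
This is also correct for $c<0$: then either $0\le c+t<t$ or $s-c>s+t$, and the
expression vanishes. Since $E_i^{(p)}z=\qb{s+p}pF_i^{(t-p)}\eta$, the right side
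of \eqref{ET} is
\[\sum_{p=0}^t(-1)^pq_i^{-p(c+1)}\qb{s+p}p\qb{s-c}{t-p}\,F_i^{(s-c)}\eta.\]
The two expressions agree by \eqref{binom}: use the first identity there to
absorb the signs, and then the second with $a=-s-1$ and $b=s-c$. This proves
\eqref{ET}.

Put $L_{r+1}=\A v^+$ and $L_k=\sum_{b\ge0}F_{i_k}^{(b)}L_{k+1}$, so that
$L_1=L$. By Proposition \ref{module}(i) and downward induction, each $L_k$ is
stable under all the $E_i^{(p)}$. Let $\boc\in\Z^r$ and $\bob=g(\boc)$, and
define
\[z_{r+1}=v^+,\qquad z_k=E_{i_k}^{(c_k)}T_{i_k}z_{k+1},\qquad
\mu_k=\lambda-\sum_{p\ge k}b_p\alpha_{i_p}.\]
Then $z_1=E_\boc v^-$ by Proposition \ref{module}(ii). Formula \eqref{g} says
that $\mu_k=s_{i_k}\mu_{k+1}+c_k\alpha_{i_k}$. Hence $z_k\in V_{\mu_k}$ and
$\mu_1=w_0\lambda+\sum_kc_k\beta_k$. In particular $g(S_\nu)=S'_\mu$. For
$\bob\in S'_\mu$ we can rewrite \eqref{g} as
\[c_k=b_k+\Big\langle\mu+\sum_{p<k}b_p\alpha_{i_p},\,
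\alpha_{i_k}^\vee\Big\rangle,\]
which shows that $g:S_\nu\to S'_\mu$ preserves the lexicographic order.

By \eqref{ET} and downward induction on $k$,
\[z_k\in F_{i_k}^{(b_k)}z_{k+1}+\sum_{p>0}F_{i_k}^{(b_k+p)}L_{k+1}\subset L_k.\]
Substituting these relations into one another, we obtain
\[E_\boc v^-\in N_\bob v^++\sum_{\boe>\bob}\A N_\boe v^+.\]
For $\boc\in S_\nu$, taking components in $V_\mu$ proves (i). The case $\boc=0$
gives $v^-\in L$, and (ii) follows because $L$ is stable under the $E_i^{(p)}$.
\end{proof}

We end with an example of how the proof computes $f$. When $\delta>0$, the map
$\sigma$ of Lemma \ref{exchange} replaces $F_i^{(b)}E_i^{(a)}$ by
$E_i^{(2a-b+n)}F_i^{(a+n)}$, where $n=\pair{\mu(\boe)}i$. Take type $A_2$ with
$\boi=s_2s_1s_2$, $\boj=s_1s_2s_1$ and $l_i=\pair\lambda i$. Then
$\bom=(l_1,l_1+l_2,l_2)$ and
\[\bob=g(\boc)=(l_1-c_1-c_2+c_3,\ l_1+l_2-c_2-c_3,\ l_2-c_3).\]
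There are four interchanges with $i=j$, and $\delta>0$ in each of them. Omitting
$v^-$ and the factors $F_i^{(0)}$, they are
\begin{align*}
F_2^{(b_1)}F_1^{(b_2)}F_2^{(b_3)}E_1^{(l_1)}E_2^{(l_1+l_2)}E_1^{(l_2)}
&\mapsto F_2^{(b_1)}F_1^{(b_2)}E_1^{(l_1)}E_2^{(l_1+c_3)}E_1^{(l_2)}\\
&\mapsto F_2^{(b_1)}E_1^{(c_2)}E_2^{(l_1+c_3)}F_1^{(l_2-c_3)}E_1^{(l_2)}\\
&\mapsto E_1^{(c_2)}F_2^{(b_1)}E_2^{(l_1+c_3)}E_1^{(c_3)}\\
&\mapsto E_1^{(c_2)}E_2^{(c_1+c_2)}E_1^{(c_3)}.
\end{align*}
The result is the monomial of [CX, Lemma 2.2(i)].

\end{document}
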